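\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Energy Space Bounds and Blow-up for Sign-Changing Solutions of the Supercritical Semilinear Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions $u(x,t)$, of arbitrary sign, of
\[
 u_t-\Delta u=|u|^{p-1}u
\]
in $\R^n$, or in a smooth bounded domain with zero boundary values. The exponent $p$ may be Sobolev supercritical.

We prove that $\|\nabla u(t)\|_2^2+\|u(t)\|_{p+1}^{p+1}$ is controlled at every time by the absolute value of the energy. Consequently global solutions obey an a priori bound in $H^1\cap L^{p+1}$ on bounded domains, and solutions which blow up with finite energy remain bounded in that space. We also prove the scale invariant local form of this bound. It shows that in similarity variables every blow-up solution, whether of type I or type II, is bounded in the weighted energy space uniformly in time. This reaches the endpoint $q=p+1$ of the known $L^\infty_tL^q_x$ estimates, an exponent which in general cannot be exceeded.
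\end{abstract}

\section{Introduction}\label{sec1}
This paper is concerned with bounds, valid at each fixed time, for solutions $u(x,t)$ of the problem
\begin{equation}\label{1.1}
 \begin{cases}
  u_t-\Delta u=|u|^{p-1}u & \text{in }\Omega\times(0,T),\\
  u=0 & \text{on }\partial\Omega\times(0,T),\\
  u(\cdot,0)=u_0 & \text{in }\Omega,
 \end{cases}
\end{equation}
where $p>1$, $\Omega$ is $\R^n$ or a smooth bounded domain in $\R^n$, and $T\in(0,\infty]$ is the maximal existence time. No sign, symmetry, or convexity assumptions are made. Our interest is in the supercritical case $p>p_S$, where $p_S=(n+2)/(n-2)$ for $n\geq3$ and $p_S=\infty$ for $n\le2$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The energy
\begin{equation}\label{1.2}
 E(t):=\frac12\|\nabla u(t)\|_2^2-\frac{1}{p+1}\|u(t)\|_{p+1}^{p+1}
\end{equation}
does not increase with $t$. Since it is a difference of two positive terms, it does not obviously control
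\begin{equation}\label{1.3}
 N(t):=\|\nabla u(t)\|_2^2+\|u(t)\|_{p+1}^{p+1},
\end{equation}
which measures $u(t)$ in the energy space. Multiplying \eqref{1.1} by $u$ bounds \emph{time averages} of $N$ by the energy. The question is whether $N$ can be much larger than these averages on short time intervals. The same question arises locally for the weighted energy of Giga and Kohn \cite{GK}.

For $p<p_S$ this question is central to the theory of \eqref{1.1}. Bounds for global solutions were obtained by \^Otani \cite{O}, Cazenave and Lions \cite{CL}, and Giga \cite{G}. The a priori bound for sign-changing solutions in the whole subcritical range is due to Quittner \cite{Q}, who raised the time integrability of $N$ by a bootstrap argument. Giga, Matsui, and Sasayama \cite{GMS} carried this bootstrap over to similarity variables. Recently Miura, Takahashi, and Zhanpeisov \cite{MTZ} extended it to nonconvex domains and to all $p>1$. They obtained an $L^\infty_tL^q_x$ estimate for every
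\[
 q<p+1.
\]
When $p<p_S$ such an estimate implies an $L^\infty$ bound, and everything else follows. When $p>p_S$ there is no a priori $L^\infty$ bound \cite{NST}, and as far as we know the endpoint $q=p+1$ and the corresponding bound for $\nabla u$ have remained open.

We prove both endpoint bounds. It follows that every solution of \eqref{1.1} in a bounded domain behaves in one of these three ways:
\begin{enumerate}
\item[(i)] $T=\infty$, and $N$ is bounded in terms of the size of $u_0$ alone;
\item[(ii)] $T<\infty$, $E$ is bounded below, and $N$ is bounded on $[0,T)$;
\item[(iii)] $T<\infty$, $E(t)\to-\infty$, and near $T$ the quantities $N(t)$ and $|E(t)|$ are comparable and are $O((T-t)^{-\frac{p+1}{p-1}})$.
\end{enumerate}
Case (i) is treated in Theorem \ref{thm2.2}, and cases (ii) and (iii) in Theorems \ref{thm2.1} and \ref{thm2.4}. The local estimate is Theorem \ref{thm2.3}.

Scale invariant estimates for the space-time integral of $|\nabla u|^2+|u|^{p+1}$ are basic to the supercritical theory; see \cite{BS,BS2,CDZ,WW}. A scale invariant estimate for $u^2$ at fixed times is used in \cite{So}. If $p>p_S$ and $\Omega$ is convex then each global solution with suitably decaying data is bounded \cite{BS,CDZ,So}, but the bound is not uniform on bounded sets of data. The critical exponent has its own literature, for example \cite{I,P}, and Ishiwata has announced boundedness of the Sobolev norm of global solutions in that case. Our proofs do not distinguish between exponents, but we claim novelty only for $p>p_S$.

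\section{Statement of Results}\label{sec2}
Throughout the paper $u$ is the maximal classical solution of \eqref{1.1}, where $u_0\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$ and
\begin{equation}\label{2.1}
 \|u_0\|_\infty+\|\nabla u_0\|_\infty\leq M.
\end{equation}
Solutions with data in $L^\infty(\Omega)$ satisfy these conditions after a shift of time. We always assume one of the following:
\begin{gather}
 \Omega\text{ is a bounded domain of class }C^\infty;\label{2.2}\\
 \Omega=\R^n,\quad p\geq p_S,\quad\text{and}\quad\|u_0\|_{H^1(\R^n)}\leq M;\label{2.3}\\
 \Omega=\R^n\quad\text{and}\quad T\leq M.\label{2.4}
\end{gather}
In case \eqref{2.4} no decay of $u_0$ is required. Unless we say otherwise, $C$ and $c$ denote positive constants depending only on $n$, $p$, $\Omega$, and $M$. We put
\begin{equation}\label{2.5}
 \beta=\frac1{p-1}\quad\text{and}\quad\gamma=n-\frac{2(p+1)}{p-1}=n-4\beta-2.
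\end{equation}

Our first theorem says that along a solution the two terms of the energy cannot be large and nearly cancel.

\begin{thm}\label{thm2.1}
Suppose \eqref{2.2} or \eqref{2.3} holds. Then
\begin{equation}\label{2.6}
 N(t)\leq C(1+|E(t)|)\quad\text{for }0\leq t<T.
\end{equation}
In particular, $N$ is bounded on $[0,T)$ if and only if $E$ is bounded below.
\end{thm}

Since $|E|\leq N$, the right side of \eqref{2.6} has the correct order. For global solutions we obtain an a priori bound, together with the exact asymptotic constant.

\begin{thm}\label{thm2.2}
Suppose \eqref{2.2} or \eqref{2.3} holds and $T=\infty$. Then
\begin{equation}\label{2.7}
 \sup_{t\geq0}N(t)\leq C.
\end{equation}
Moreover, in case \eqref{2.2},
\begin{equation}\label{2.8}
 \limsup_{t\to\infty}\|\nabla u(t)\|_2^2=\limsup_{t\to\infty}\|u(t)\|_{p+1}^{p+1}=\frac{2(p+1)}{p-1}\lim_{t\to\infty}E(t).
\end{equation}
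\end{thm}

Because the constant in \eqref{2.7} is uniform, the bound passes to limits of global solutions. Thus the unbounded borderline weak solutions of Ni, Sacks, and Tavantzis \cite{NST}, with data satisfying \eqref{2.1}, belong to $L^\infty(0,\infty;H^1_0(\Omega)\cap L^{p+1}(\Omega))$.

The next theorem is the local, scale invariant form of these estimates. It removes the time integral from the Morrey estimates mentioned in Section \ref{sec1}.

\begin{thm}\label{thm2.3}
Suppose \eqref{2.2}, \eqref{2.3}, or \eqref{2.4} holds. Let $a\in\overline\Omega$, $0<r\leq1$, $t\geq0$, and $t+r^2\leq T$. Then
\begin{equation}\label{2.9}
 \int_{\Omega\cap B_r(a)}\left(|\nabla u(x,t)|^2+|u(x,t)|^{p+1}\right)dx\leq Cr^\gamma.
\end{equation}
\end{thm}

Spatially constant blow-up solutions show that the restriction $t+r^2\leq T$ cannot be dropped.

For $a\in\overline\Omega$ and finite $t_0\in(0,T]$, the solution in similarity variables centered at $(a,t_0)$ is
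\begin{equation}\label{2.10}
 w(y,\theta)=e^{-\beta\theta}u(a+e^{-\theta/2}y,\,t_0-e^{-\theta}),\qquad y\in D(\theta):=e^{\theta/2}(\Omega-a),
\end{equation}
where $\theta\geq-\log t_0$. Let $\rho(y)=e^{-|y|^2/4}$. No assumption on the blow-up rate is made in the following theorem.

\begin{thm}\label{thm2.4}
Suppose \eqref{2.2}, \eqref{2.3}, or \eqref{2.4} holds and $T<\infty$. Let $w$ be given by \eqref{2.10} with $t_0=T$ and any $a\in\overline\Omega$. Then
\begin{equation}\label{2.11}
 \int_{D(\theta)}\left(|\nabla w|^2+w^2+|w|^{p+1}\right)\rho\,dy\leq C\quad\text{for }\theta\geq\max\{0,-\log T\}.
\end{equation}
Moreover, in case \eqref{2.2},
\begin{equation}\label{2.12}
 N(t)\leq C(T-t)^{-\frac{p+1}{p-1}}\quad\text{for }\max\{0,T-1\}\leq t<T.
\end{equation}
\end{thm}

\begin{rem}\label{rem2.1}
In general the exponent $p+1$ in \eqref{2.11} cannot be replaced by any $q>p+1$, even when $p>p_S$. Let $p=3$, and take the type II blow-up solution on $\R^4$ constructed by Schweyer \cite{Sc}. Regarded as a function on $\R^n$, $n\geq5$, it solves a supercritical problem of the form \eqref{2.4}. Suppose \eqref{2.11} held for all $a$ with $|w|^q$, $q>4$, in place of $|w|^4$. Then in the four dimensional equation for $w$ the potential $w^2$ would be bounded in $L^\infty_\theta L^{q/2}(B_1)$ with $q/2>2$. Interior parabolic regularity would bound $w(0,\theta)$ uniformly in $a$, and the blow-up would be of type I.
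\end{rem}

\section{Semigroup version of the main estimate}\label{sec3}
All the results in Section \ref{sec2} come from one inequality, which we formulate in terms of the heat semigroup.

Let $A=-\Delta$ be the Dirichlet Laplacian in $L^2(\Omega)$, let $P_s=e^{-sA}$, and let
\[
 G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}\quad\text{and}\quad f(z)=|z|^{p-1}z.
\]
The facts we use about $P_s$ are collected in Lemma \ref{lemA.1}. Fix $t$, $r$, and $\Lambda$ with
\begin{equation}\label{3.1}
 0<2r^2<t<T\quad\text{and}\quad\Lambda\geq1.
\end{equation}
For a function $h$ of space and time, let
\[
 \av{h}_s:=\frac1s\int_s^{2s}h(\cdot,t-\sigma)\,d\sigma.
\]
Our hypothesis on $u$ involves only time averages:
\begin{equation}\label{3.2}
 P_s\av{|u|^{p+1}}_s\leq\Lambda s^{-(p+1)\beta}\quad\text{in }\Omega,\text{ for }0<s\leq r^2.
\end{equation}
We also fix a cutoff function $\zeta$. Either $\zeta\equiv1$, which is allowed in cases \eqref{2.2} and \eqref{2.3}, or
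\begin{equation}\label{3.3}
 \zeta\in C_c^\infty(\R^n),\quad0\leq\zeta\leq1,\quad r|\nabla\zeta|+r^2|\Delta\zeta|\leq\Lambda.
\end{equation}

\begin{thm}\label{thm3.1}
Suppose \eqref{3.1} and \eqref{3.2} hold and $\zeta$ is as above. Let $U=u(\cdot,t)$, $S=\Omega\cap\supp\zeta$,
\begin{equation}\label{3.4}
 Y=\int_S|U|^{p+1}dx,\quad\text{and}\quad Z=\int_{t-2r^2}^t\int_Su_t^2\,dx\,d\tau+\frac1{r^2}\int_SU^2dx.
\end{equation}
Then for each $\eta\in(0,1)$ there is $K=K(p,\Lambda,\eta)$ such that
\begin{equation}\label{3.5}
 \int_\Omega\zeta^2|U|^{p+1}dx\leq(1+\eta)\|\nabla(\zeta U)\|_2^2+\eta Y+KZ.
\end{equation}
\end{thm}

A steady state satisfies $\|U\|_{p+1}^{p+1}=\|\nabla U\|_2^2$. Theorem \ref{thm3.1} says that one half of this identity survives at \emph{every} time, with an error measured by the energy recently dissipated. The important point is that the coefficient $1+\eta$ can be taken smaller than $(p+1)/2$.

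To prove it we decompose $\zeta U$ into scales $\sqrt s$. The pieces which are small compared with the self-similar amplitude $s^{-\beta}$ contribute little to the $L^{p+1}$ norm, by a refined Sobolev inequality. Each remaining piece is tested against the equation averaged over its own time scale $s$.

\section{Preliminaries}\label{sec4}
Here we collect the time averaged estimates that allow Theorem \ref{thm3.1} to be applied.

\begin{rem}\label{rem4.1}
We use the following standard facts; see \cite{QS}. There is $t_*\in(0,1]$, depending only on $n,p,\Omega,M$, such that $t_*<T$ and
\begin{equation}\label{4.1}
 |u|+|\nabla u|\leq C\quad\text{in }\Omega\times[0,t_*].
\end{equation}
The functions $u$, $\nabla u$, $\nabla^2u$, and $u_t$ are bounded and continuous on $\overline\Omega\times I$ for every compact interval $I\subset(0,T)$. In cases \eqref{2.2} and \eqref{2.3} we also have $u\in C((0,T);D(A))\cap C^1((0,T);L^2(\Omega))$, $N\leq C$ on $[0,t_*]$, and
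\begin{equation}\label{4.2}
 E(0)-E(t)=\int_0^t\|u_t\|_2^2\,d\tau,\qquad
 \frac12\frac{d}{dt}\|u\|_2^2=-2E+\frac{p-1}{p+1}\|u\|_{p+1}^{p+1}.
\end{equation}
In these two cases $T=\infty$ implies $E(t)\geq0$ for all $t$, by Levine's blow-up criterion \cite{Lev}.
\end{rem}

\begin{lem}\label{lem4.1}
Suppose \eqref{2.2} holds and $0<t_0<T$. Then
\[
 \int_{\max\{0,t_0-2\}}^{t_0}(t_0-t)^{2\beta+1}N(t)\,dt\leq C.
\]
\end{lem}

\begin{proof}
Let $v=(t_0-t)^\beta u$ and note that $(p+1)\beta=2\beta+1$. Multiply the second identity in \eqref{4.2} by $(t_0-t)^{2\beta+1}$ and integrate by parts over the stated interval. The boundary term at $t_0$ vanishes, and the other one is nonpositive. Since $E\leq E(0)\leq C$, we get
\[
 \frac{p-1}{p+1}\iint|v|^{p+1}dx\,dt\leq C+\frac{2\beta+1}{2}\iint v^2\,dx\,dt.
\]
By Young's inequality, $\iint|v|^{p+1}\leq C$. The lemma follows because $\|\nabla u\|_2^2\leq2E(0)+\|u\|_{p+1}^{p+1}$.
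\end{proof}

For convex domains the next lemma is due to Giga and Kohn \cite{GK}. Almost monotonicity formulas for nonconvex domains were proved in \cite{BS2,MTZ}. We give a proof because we need the constant to be independent of $t_0$. The treatment of the Gaussian tail is the one familiar from the harmonic map flow \cite{CS}.

\begin{lem}\label{lem4.2}
Let $0<t_0<T$, $a\in\overline\Omega$, and $0<s\leq t_0/2$. In case \eqref{2.2} assume also $s\leq1$. Then
\begin{equation}\label{4.3}
 \int_{t_0-2s}^{t_0-s}\int_\Omega\left(|\nabla u|^2+|u|^{p+1}\right)G_s(x-a)\,dx\,dt\leq Cs^{-2\beta}.
\end{equation}
\end{lem}

\begin{proof}
Define $w$ by \eqref{2.10}. It vanishes on $\partial D(\theta)$ and solves
\begin{equation}\label{4.4}
 \Delta w+f(w)=w_\theta+\tfrac12y\cdot\nabla w+\beta w.
\end{equation}
With all integrals taken over $D(\theta)$, let
\begin{align*}
 \mathcal E&=\int\Big(\frac{|\nabla w|^2}2+\frac{\beta w^2}2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy,& \mathcal D&=\int w_\theta^2\rho\,dy,\\
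 \mathcal N&=\int\left(|\nabla w|^2+w^2+|w|^{p+1}\right)\rho\,dy,& z&=\int w^2\rho\,dy.
\end{align*}
The identities of Giga and Kohn \cite[Proposition 2.1]{GK} state that
\begin{align}
 \frac12z'&=\int ww_\theta\rho\,dy=-2\mathcal E+\frac{p-1}{p+1}\int|w|^{p+1}\rho\,dy,\label{4.5}\\
 \mathcal E'&=-\mathcal D-\frac14\int_{\partial D(\theta)}(y\cdot\nu)|\nabla w|^2\rho\,dS,\label{4.6}
\end{align}
where $\nu$ is the outer unit normal. By \eqref{4.5},
\begin{equation}\label{4.7}
 \frac{p+3}2\mathcal E+\frac12z'=\frac{p-1}{4}\int\Big(|\nabla w|^2+\beta w^2+\frac{2|w|^{p+1}}{p+1}\Big)\rho\,dy\geq c\,\mathcal N.
\end{equation}

Suppose for the moment that, for some $\theta_1\geq-\log t_0$,
\begin{equation}\label{4.8}
 \mathcal E(\theta)\leq C\quad\text{for }\theta\geq\theta_1.
\end{equation}
Then \eqref{4.7} and H\"older's inequality give $z'\geq cz^{(p+1)/2}-C$ on $(\theta_1,\infty)$. Since $z$ is finite for all $\theta$, it follows that $z\leq C$ on $[\theta_1,\infty)$. Integrating \eqref{4.7} we obtain
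\[
 \int_\theta^{\theta+\log2}\mathcal N\leq C\quad\text{for }\theta\geq\theta_1.
\]
Take $e^{-\theta}=2s$, return to the original variables, and use $G_s\leq2^{n/2}G_\sigma$ for $s\leq\sigma\leq2s$. We find that \eqref{4.8} implies \eqref{4.3} whenever $2s\leq e^{-\theta_1}$.

If $\Omega=\R^n$ then $\mathcal E$ is nonincreasing by \eqref{4.6}. With $\theta_1=-\log t_0$ we have
\[
 \mathcal E(\theta_1)\leq C\left(t_0^{2\beta+1}\,G_{t_0}*|\nabla u_0|^2+t_0^{2\beta}\,G_{t_0}*u_0^2\right)(a).
\]
By \eqref{2.1} this is at most $C$ when $t_0\leq\max\{1,M\}$. In case \eqref{2.3} with $t_0\geq1$ it is at most $Ct_0^{-\gamma/2}M^2$, and $\gamma\geq0$. This proves the lemma in cases \eqref{2.3} and \eqref{2.4}.

Now assume \eqref{2.2}. If $t_0\leq t_*$ then \eqref{4.3} follows from \eqref{4.1}. So let $t_0>t_*$, and consider $\theta\geq-\log t_*\geq0$. The exterior ball condition gives $(x-a)\cdot\nu\geq-C|x-a|^2$ on $\partial\Omega$. Hence by \eqref{4.6}
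\begin{equation}\label{4.9}
 \mathcal E'\leq-\mathcal D+Ce^{-\theta/2}\int_{\partial D(\theta)}|y|^2|\nabla w|^2\rho\,dS.
\end{equation}
Choose $\xi\in C^1(\overline\Omega;\R^n)$ with $\xi=\nu$ on $\partial\Omega$, and put $\Xi(y)=|y|^2\rho(y)\,\xi(a+e^{-\theta/2}y)$. Then $|\Xi|\leq C|y|^2\rho$ and $|\nabla\Xi|\leq C(1+|y|^3)\rho$. The Rellich identity reads
\begin{multline*}
 \frac12\int_{\partial D(\theta)}|\nabla w|^2\,\Xi\cdot\nu\,dS
 =\int(\Xi\cdot\nabla w)(\Delta w+f(w))\,dy\\
 +\int\Big[\sum_{i,j}\partial_i\Xi_j\,\partial_iw\,\partial_jw+\Big(\frac{|w|^{p+1}}{p+1}-\frac{|\nabla w|^2}2\Big)\dv\Xi\Big]dy.
\end{multline*}
Together with \eqref{4.4} it yields
\begin{equation}\label{4.10}
 \int_{\partial D(\theta)}|y|^2|\nabla w|^2\rho\,dS\leq C\mathcal D+C\int(1+|y|^4)\left(|\nabla w|^2+w^2+|w|^{p+1}\right)\rho\,dy.
\end{equation}
The part of the last integral over $|y|\leq e^{\theta/16}$ is at most $2e^{\theta/4}\mathcal N$. For $|y|>e^{\theta/16}$ we have $(1+|y|^4)\rho\leq Ce^{-(1+n/2)\theta}$. Since $w^2\leq1+|w|^{p+1}$, the remaining part is therefore at most $C\omega(\theta)$, where
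\[
 \omega(\theta)=e^{-\theta}\left(1+e^{-(2\beta+1)\theta}N(t_0-e^{-\theta})\right).
\]
By Lemma \ref{lem4.1}, $\int_{-\log t_*}^\infty\omega\,d\theta\leq C$.

Since $z'/2\leq\sqrt{\mathcal N\mathcal D}$, we see from \eqref{4.7} that $\mathcal N\leq C(\mathcal E_++\mathcal D)$. Thus \eqref{4.9} and \eqref{4.10} give
\[
 \mathcal E'\leq-\mathcal D+Ce^{-\theta/4}(\mathcal E_++\mathcal D)+C\omega.
\]
Consequently there is $\theta_*\geq-\log t_*$, depending only on $n,p,\Omega,M$, such that
\[
 \mathcal E'\leq Ce^{-\theta/4}\mathcal E_++C\omega\quad\text{for }\theta\geq\theta_*.
\]
By Lemma \ref{lem4.1} there is $\theta_1\in(\theta_*,\theta_*+1)$ with $N(t_0-e^{-\theta_1})\leq C$, and hence $\mathcal E(\theta_1)\leq C$. Gronwall's inequality now gives \eqref{4.8}. This proves \eqref{4.3} for $2s\leq e^{-\theta_*-1}$. For the remaining $s\leq1$, \eqref{4.3} follows directly from Lemma \ref{lem4.1}.
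\end{proof}

\begin{rem}\label{rem4.2}
The kernel of $P_s$ is at most $G_s(x-y)$, and $(p+1)\beta=2\beta+1$. Hence Lemma \ref{lem4.2} with $t_0=t$ shows that \eqref{3.2} holds with $\Lambda=C$ whenever $0<2r^2<t<T$, provided $r\leq1$ in case \eqref{2.2}. This does not require $u$ to exist for a definite length of time after $t$.
\end{rem}

\begin{lem}\label{lem4.3}
Suppose $0<6r^2\leq\min\{1,t,T-t\}$ and $a\in\overline\Omega$. Let $\chi\in C_c^\infty(B_{3r}(a))$ satisfy $0\leq\chi\leq1$ and $|\nabla\chi|\leq2/r$, and put
\[
 E_\chi(\tau)=\int_\Omega\chi^2\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)(x,\tau)\,dx.
\]
Then
\begin{equation}\label{4.11}
 E_\chi(t)\leq Cr^\gamma\quad\text{and}\quad\int_{t-2r^2}^t\int_\Omega\chi^2u_t^2\,dx\,d\tau\leq Cr^\gamma.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem4.2} with $t_0=t+5r^2$ and $s=4r^2$ gives
\begin{equation}\label{4.12}
 \int_{t-3r^2}^{t+r^2}\int_{\Omega\cap B_{3r}(a)}\left(|\nabla u|^2+|u|^{p+1}\right)dx\,d\tau\leq Cr^{\gamma+2}.
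\end{equation}
So there are $t_1\in(t-3r^2,t-2r^2)$ and $t_2\in(t,t+r^2)$ with $|E_\chi(t_i)|\leq Cr^\gamma$. By \eqref{1.1},
\[
 E_\chi'=-\int_\Omega\chi^2u_t^2-2\int_\Omega\chi u_t\nabla\chi\cdot\nabla u\leq-\frac12\int_\Omega\chi^2u_t^2+2\int_\Omega|\nabla\chi|^2|\nabla u|^2.
\]
Integrating over $(t_1,t)$ and over $(t_1,t_2)$, and using \eqref{4.12}, we obtain the two inequalities in \eqref{4.11}.
\end{proof}

\section{Proofs of results}\label{sec5}
We first prove Theorem \ref{thm3.1} and then deduce Theorems \ref{thm2.1}--\ref{thm2.4} from it.

\begin{proof}[Proof of Theorem \ref{thm3.1}]
In this proof $C$ depends only on $p$ and $\Lambda$. Let $V=\zeta U$, and for $0<s\leq r^2$ let
\[
 d(s)=\frac1s\int_0^{2s}\|u_t(t-\sigma)\|_{L^2(S)}\,d\sigma.
\]
Then
\begin{equation}\label{5.1}
 \|\av{u_t}_s\|_{L^2(S)}\leq d(s),\qquad\|U-u(t-\sigma)\|_{L^2(S)}\leq s\,d(s)\quad\text{for }0\leq\sigma\leq2s,
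\end{equation}
and by Hardy's inequality \eqref{A.1}
\begin{equation}\label{5.2}
 \int_0^{r^2}d(s)^2\,ds\leq8Z.
\end{equation}
Define
\[
 b_s=P_s\av{\zeta f(u)}_s,\qquad e_s=AP_sV-b_s,\qquad X=2\int_0^{r^2}\|b_s\|_2^2\,ds.
\]
At each point of $\Omega$, the map $h\mapsto P_s\av{h}_s$ is integration against a positive measure of mass at most one. Since $p\beta=\beta+1$, H\"older's inequality and \eqref{3.2} give
\begin{equation}\label{5.3}
 |b_s|\leq\Lambda s^{-\beta-1}\quad\text{and}\quad|P_s\av{\zeta u}_s|\leq\Lambda s^{-\beta}.
\end{equation}

We begin by estimating $e_s$. Let $Rh=h\Delta\zeta-2\dv(h\nabla\zeta)$. By \eqref{1.1},
\[
 A(\zeta u)=\zeta f(u)-\zeta u_t+Ru.
\]
Averaging this identity and applying $P_s$ we find
\begin{equation}\label{5.4}
 e_s=AP_s(V-\av{\zeta u}_s)-P_s\av{\zeta u_t}_s+P_sR(\av{u}_s-U)+P_sRU.
\end{equation}
By \eqref{3.3}, Lemma \ref{lemA.1}(iii), and $s\leq r^2$, we have $\|P_sRh\|_2\leq3\Lambda s^{-1}\|h\|_{L^2(S)}$. Hence, by \eqref{5.1} and Lemma \ref{lemA.1}(ii), each of the first three terms on the right of \eqref{5.4} has $L^2$ norm at most $Cd(s)$. For the last term, Lemma \ref{lemA.1}(iii) gives
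\[
 \int_0^{r^2}\|P_sRU\|_2^2\,ds\leq2r^2\|U\Delta\zeta\|_2^2+4\|U\nabla\zeta\|_2^2\leq CZ.
\]
Thus by \eqref{5.2}
\begin{equation}\label{5.5}
 \int_0^{r^2}\|e_s\|_2^2\,ds\leq CZ.
\end{equation}
It follows from \eqref{A.2} and the triangle inequality that
\begin{equation}\label{5.6}
 \sqrt X\leq\|\nabla V\|_2+C\sqrt Z.
\end{equation}

Next fix $\varepsilon\in(0,1)$. Let $c_s=b_s$ where $|b_s|>\varepsilon s^{-\beta-1}$, and let $c_s=0$ elsewhere. Our test function is
\[
 \psi=2\int_0^{r^2}P_sc_s\,ds\in L^2(\Omega).
\]
We claim that
\begin{equation}\label{5.7}
 \|V-\psi\|_{p+1}^{p+1}\leq C\varepsilon^{p-1}X+CZ.
\end{equation}
Write $V-\psi=g+h$, where
\[
 g=2\int_0^{r^2}P_s(b_s-c_s)\,ds\quad\text{and}\quad h=V-2\int_0^{r^2}P_sb_s\,ds.
\]
Let $\tau>0$. In the integral defining $g$, the part over $s>\tau$ is bounded pointwise by $2\varepsilon\tau^{-\beta}/\beta$. The part over $s<\tau$ has $L^2$ norm at most $2\int_0^{\min\{\tau,r^2\}}\|b_s\|_2\,ds$. So Lemma \ref{lemA.2} gives
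\[
 \|g\|_{p+1}^{p+1}\leq C\varepsilon^{p-1}X.
\]
To treat $h$, suppose first that $\tau\leq r^2$. By \eqref{A.3},
\[
 h=\Big[P_{2\tau}\av{\zeta u}_\tau-2\int_\tau^{r^2}P_sb_s\,ds\Big]+\Big[P_{2\tau}(V-\av{\zeta u}_\tau)+2\int_0^\tau P_se_s\,ds\Big].
\]
By \eqref{5.3} the first bracket is bounded pointwise by $C\tau^{-\beta}$. By \eqref{5.1} the second has $L^2$ norm at most
\[
 \tau d(\tau)+2\int_0^\tau\|e_s\|_2\,ds=2\int_0^\tau\left(\|u_t(t-2s)\|_{L^2(S)}+\|e_s\|_2\right)ds.
\]
For $\tau>r^2$ we use instead
\[
 \|h\|_2=\Big\|P_{2r^2}V+2\int_0^{r^2}P_se_s\,ds\Big\|_2\leq\|V\|_2+2\int_0^{r^2}\|e_s\|_2\,ds.
\]
Hence Lemma \ref{lemA.2} applies to $h$ with
\[
 m(s)=2\|u_t(t-2s)\|_{L^2(S)}+2\|e_s\|_2+r^{-2}\|V\|_2\quad\text{for }s\leq r^2
\]
and $m(s)=0$ for $s>r^2$. By \eqref{3.4} and \eqref{5.5}, $\int_0^\infty m^2\,ds\leq CZ$. Therefore $\|h\|_{p+1}^{p+1}\leq CZ$, and \eqref{5.7} is proved.

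We now estimate the pairing of $\zeta f(U)$ with $\psi$. Since $P_s$ is self-adjoint and $c_sb_s=c_s^2\leq b_s^2$,
\begin{equation}\label{5.8}
 \int_\Omega\zeta f(U)\psi\,dx\leq X+2\int_0^{r^2}\!\!\int_\Omega c_s\,P_s\big(\zeta f(U)-\av{\zeta f(u)}_s\big)\,dx\,ds.
\end{equation}
Fix $L>1$. For each $s$ put $k=Ls^{-\beta}$ and write $f=f_k+f^k$, where
\[
 f_k(z)=f(\max\{-k,\min\{z,k\}\}).
\]
Then $f_k$ has Lipschitz constant $pk^{p-1}=pL^{p-1}/s$, and
\begin{equation}\label{5.9}
 |f^k(z)|\leq|z|^p\,\mathbf 1_{\{|z|>k\}}\leq|z|^{p+1}/k.
\end{equation}
The last term in \eqref{5.8} splits as $I_1+I_2+I_3$, corresponding to the three functions
\[
 \zeta f_k(U)-\av{\zeta f_k(u)}_s,\qquad-\av{\zeta f^k(u)}_s,\qquad\zeta f^k(U).
\]
By \eqref{5.1} the first of these has $L^2$ norm at most $pL^{p-1}d(s)$. So by \eqref{5.2}
\begin{equation}\label{5.10}
 |I_1|\leq CL^{p-1}\sqrt{XZ}.
\end{equation}
By \eqref{5.9} and \eqref{3.2}, at every point where $c_s\neq0$ we have
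\[
 |P_s\av{\zeta f^k(u)}_s|\leq\frac\Lambda Ls^{-\beta-1}\leq\frac{\Lambda}{L\varepsilon}|c_s|.
\]
Consequently
\begin{equation}\label{5.11}
 |I_2|\leq\frac\Lambda{L\varepsilon}X.
\end{equation}
Finally, using \eqref{5.3}, \eqref{5.9}, and the fact that $P_s$ is a contraction in $L^1$,
\begin{equation}\label{5.12}
 |I_3|\leq2\Lambda\int_S|U|^p\int_{\{s\,:\,Ls^{-\beta}<|U(x)|\}}s^{-\beta-1}\,ds\,dx=\frac{2\Lambda}{\beta L}Y.
\end{equation}

By Young's inequality and \eqref{5.7},
\[
 \int_\Omega\zeta f(U)(V-\psi)\,dx\leq\frac\eta2Y+C\eta^{-p}(\varepsilon^{p-1}X+Z).
\]
We add this to \eqref{5.8}. Since $\zeta f(U)V=\zeta^2|U|^{p+1}$, we obtain from \eqref{5.10}--\eqref{5.12} that
\begin{multline*}
 \int_\Omega\zeta^2|U|^{p+1}dx\leq\Big(1+C\eta^{-p}\varepsilon^{p-1}+\frac\Lambda{L\varepsilon}\Big)X+\Big(\frac\eta2+\frac{2\Lambda}{\beta L}\Big)Y\\
 +CL^{p-1}\sqrt{XZ}+C\eta^{-p}Z.
\end{multline*}
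Choose first $\varepsilon$ small and then $L$ large, depending only on $p,\Lambda,\eta$, so that the coefficient of $X$ is at most $1+\eta/2$ and that of $Y$ is at most $\eta$. Then \eqref{3.5} follows from \eqref{5.6} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
By Remark \ref{rem4.1} we may assume $t>t_*$. Fix $\eta=\eta(p)\in(0,1)$ so that
\begin{equation}\label{5.13}
 1-2\eta>\frac{2(1+\eta)}{p+1}.
\end{equation}
Let $r^2=t_*/4$ in case \eqref{2.2} and $r^2=t/4$ in case \eqref{2.3}. By Remark \ref{rem4.2}, Theorem \ref{thm3.1} applies with $\zeta\equiv1$ and $\Lambda=C$. By \eqref{4.2}, the first term of $Z$ is at most $E(0)-E(t)\leq C+|E(t)|$.

As for the second term, in case \eqref{2.2} Young's inequality gives $Kr^{-2}\|U\|_2^2\leq\eta Y+C$. In case \eqref{2.3} we have $\|U\|_2\leq\|u_0\|_2+\sqrt{t(E(0)-E(t))}$, so that $r^{-2}\|U\|_2^2\leq C(1+|E(t)|)$. In both cases \eqref{3.5} gives
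\[
 (1-2\eta)Y\leq(1+\eta)\|\nabla U\|_2^2+C(1+|E(t)|).
\]
Since $\|\nabla U\|_2^2=2E(t)+\frac2{p+1}Y$, we obtain \eqref{2.6} from \eqref{5.13}. The last assertion holds because $E$ is nonincreasing and $|E|\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
By Remark \ref{rem4.1}, $0\leq E(t)\leq E(0)\leq C$. Hence \eqref{2.7} follows from Theorem \ref{thm2.1}. Also
\begin{equation}\label{5.14}
 \int_0^\infty\|u_t\|_2^2\,dt<\infty.
\end{equation}

Now assume \eqref{2.2}, and let $\lambda_1>0$ be the first eigenvalue of $A$. For $s\geq1$ we have $\|P_sh\|_\infty\leq Ce^{-\lambda_1s}\|h\|_1$. So by \eqref{2.7} and Remark \ref{rem4.2}, condition \eqref{3.2} holds whenever $2r^2<t$, with $\Lambda$ independent of $r$ and $t$. Put
\[
 H(t)=\|u(t)\|_{p+1}^{p+1}-\|\nabla u(t)\|_2^2=\int_\Omega uu_t\,dx.
\]
Apply Theorem \ref{thm3.1} with $\zeta\equiv1$ and with $r$ and $\eta$ fixed. By \eqref{2.7} and \eqref{5.14},
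\[
 \limsup_{t\to\infty}H(t)\leq C\eta+CK(p,\Lambda,\eta)r^{-2}.
\]
Letting $r\to\infty$ and then $\eta\to0$ gives $\limsup H\leq0$. By \eqref{2.7} and \eqref{5.14}, $H\to0$ along some sequence of times tending to infinity. Thus $\limsup H=0$, and \eqref{2.8} follows from the identities
\[
 \frac{p-1}{2(p+1)}\|\nabla u\|_2^2=E+\frac H{p+1}\quad\text{and}\quad\frac{p-1}{2(p+1)}\|u\|_{p+1}^{p+1}=E+\frac H2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
For $t\leq t_*$, \eqref{2.9} follows from \eqref{4.1}, because $r^n\leq r^\gamma$. Let $t>t_*$. The set $\Omega\cap B_r(a)$ is covered by at most $C$ balls of radius $r\sqrt{t_*/6}$ with centers in $\overline\Omega$. We may therefore assume
\[
 6r^2\leq\min\{1,t,T-t\}.
\]
Let $U=u(\cdot,t)$ and
\[
 \Theta=\sup_{a\in\overline\Omega}\int_{\Omega\cap B_r(a)}|U|^{p+1}dx,
\]
which is finite since $U$ is bounded. Fix $\zeta_0\in C_c^\infty(B_2(0))$ with $0\leq\zeta_0\leq1$, $|\nabla\zeta_0|\leq2$, and $\zeta_0=1$ on $B_1(0)$. For $a\in\overline\Omega$ put $\zeta(x)=\zeta_0((x-a)/r)$.

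By Remark \ref{rem4.2}, Theorem \ref{thm3.1} applies with $\Lambda=C$. A covering argument gives $Y\leq C_n\Theta$, where $C_n$ depends only on $n$. Lemma \ref{lem4.3}, with $\chi=1$ on $B_{2r}(a)$, shows that the first term of $Z$ is at most $Cr^\gamma$. The same lemma with $\chi=\zeta$ gives
\begin{equation}\label{5.15}
 \int_\Omega\zeta^2|\nabla U|^2dx\leq\frac2{p+1}\int_\Omega\zeta^2|U|^{p+1}dx+Cr^\gamma.
\end{equation}
Moreover, for $\eta,\delta\in(0,1)$ Young's inequality gives
\begin{align*}
 \|\nabla(\zeta U)\|_2^2&\leq(1+\eta)\int_\Omega\zeta^2|\nabla U|^2dx+\frac{8}{\eta r^2}\int_SU^2dx,\\
 \frac1{r^2}\int_SU^2dx&\leq\delta Y+C(n,p,\delta)r^\gamma.
\end{align*}
Insert these estimates in \eqref{3.5}, and choose $\delta$ small depending on $\eta$ and $K$. We get
\[
 \Big(1-\frac{2(1+\eta)^2}{p+1}\Big)\int_\Omega\zeta^2|U|^{p+1}dx\leq2\eta C_n\Theta+C_\eta r^\gamma,
\]
where $C_\eta$ depends only on $n,p,\Omega,M$, and $\eta$. Fix $\eta=\eta(n,p)$ so small that the coefficient on the left exceeds $2\eta C_n$. Taking the supremum over $a\in\overline\Omega$ we obtain $\Theta\leq Cr^\gamma$. The bound for $\nabla U$ then follows from \eqref{5.15}.
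\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
Apply Theorem \ref{thm2.3} with $r=\sqrt{T-t}=e^{-\theta/2}\leq1$. In the variables \eqref{2.10} it says that
\[
 \int_{D(\theta)\cap B_1(y_0)}\left(|\nabla w|^2+|w|^{p+1}\right)dy\leq C\quad\text{for all }y_0\in D(\theta).
\]
Multiply by $\sup_{B_1(y_0)}\rho$ and sum over a maximal $1$-separated set of points $y_0\in D(\theta)$. Since $w^2\leq1+|w|^{p+1}$, this gives \eqref{2.11}. In case \eqref{2.2}, $\Omega$ is covered by at most $Cr^{-n}$ balls of radius $r$ centered in $\Omega$. Hence $N(t)\leq Cr^{\gamma-n}$, which is \eqref{2.12}.
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{secA}
This appendix contains the tools used in the proof of Theorem \ref{thm3.1} that do not involve problem \eqref{1.1}. We recall Hardy's inequality: for measurable $m\geq0$,
\begin{equation}\label{A.1}
 \int_0^\infty\Big(\frac1\tau\int_0^\tau m(s)\,ds\Big)^2d\tau\leq4\int_0^\infty m(s)^2\,ds.
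\end{equation}

\begin{lem}\label{lemA.1}
Let $A$ and $P_s$ be as in Section \ref{sec3}.
\begin{enumerate}
\item[(i)] $P_s$ has a symmetric kernel lying between $0$ and $G_s(x-y)$. In particular it is a contraction in $L^q(\Omega)$ for $1\leq q\leq\infty$.
\item[(ii)] For $h\in L^2(\Omega)$ we have $\|AP_sh\|_2\leq s^{-1}\|h\|_2$. For $V\in H_0^1(\Omega)$ and $\tau>0$,
\begin{gather}
 2\int_0^\infty\|AP_sV\|_2^2\,ds=\|\nabla V\|_2^2,\label{A.2}\\
 V=P_{2\tau}V+2\int_0^\tau P_s(AP_sV)\,ds.\label{A.3}
\end{gather}
\item[(iii)] If $W\in L^2(\Omega;\R^n)$ and $\dv W\in L^2(\Omega)$, then
\[
 \|P_s\dv W\|_2\leq s^{-1/2}\|W\|_2\quad\text{and}\quad2\int_0^\infty\|P_s\dv W\|_2^2\,ds\leq\|W\|_2^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the standard consequence of the maximum principle. Part (ii) follows from the spectral theorem and $\|A^{1/2}V\|_2=\|\nabla V\|_2$.

For (iii), note that $|\int_\Omega\varphi\dv W\,dx|\leq\|W\|_2\|A^{1/2}\varphi\|_2$ for $\varphi\in H_0^1(\Omega)$. Hence there is $h\in L^2(\Omega)$ with $\|h\|_2\leq\|W\|_2$ such that $\int_\Omega\varphi\dv W\,dx=\int_\Omega h\,A^{1/2}\varphi\,dx$ for all such $\varphi$. Then $P_s\dv W=A^{1/2}P_sh$, and both inequalities follow from the spectral theorem.
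\end{proof}

The last lemma is a form of the refined Sobolev inequality of G\'erard, Meyer, and Oru \cite{GMO}. Its proof, which splits a function at a scale depending on the level, follows the argument of Ledoux \cite{Led}.

\begin{lem}\label{lemA.2}
Let $p>1$, $\beta=1/(p-1)$, and $\kappa>0$, and let $m\geq0$ be measurable on $(0,\infty)$. Suppose that for every $\tau>0$ the measurable function $g:\Omega\to\R$ can be written as $g=g_1+g_2$ with
\[
 \|g_1\|_\infty\leq\kappa\tau^{-\beta}\quad\text{and}\quad\|g_2\|_2\leq\int_0^\tau m(s)\,ds.
\]
Then
\[
 \|g\|_{p+1}^{p+1}\leq C(p)\,\kappa^{p-1}\int_0^\infty m(s)^2\,ds.
\]
\end{lem}

\begin{proof}
Let $\lambda=2\kappa\tau^{-\beta}$. Where $|g|>\lambda$ we have $|g_2|>\lambda/2$, so
\[
 |\{|g|>\lambda\}|\leq\frac4{\lambda^2}\Big(\int_0^\tau m\,ds\Big)^2.
\]
Since $\lambda^{p-1}=(2\kappa)^{p-1}/\tau$ and $d\lambda/\lambda=-\beta\,d\tau/\tau$, it follows that
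\begin{align*}
 \|g\|_{p+1}^{p+1}&=(p+1)\int_0^\infty\lambda^{p+1}|\{|g|>\lambda\}|\,\frac{d\lambda}\lambda\\
 &\leq4(p+1)\beta(2\kappa)^{p-1}\int_0^\infty\Big(\frac1\tau\int_0^\tau m\,ds\Big)^2d\tau.
\end{align*}
Now apply \eqref{A.1}.
\end{proof}

\end{document}
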